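\documentclass[11pt]{article}
\usepackage[a4paper,total={6.2in,8.9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{openproblem}{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\MM}{\mathbb{M}^\alpha}
\newcommand{\En}{\mathbf{E}^\alpha}
\newcommand{\OTP}{\mathbf{OTP}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\mathbin{\llcorner}}

\title{Almost sure uniqueness of optimal transport paths\\ and of Steiner trees}
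\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caldini, Marchese and Steinbr\"uchel showed that the optimal branched transport problem has a unique solution for a residual set of boundaries. We prove that for atomic boundaries non-uniqueness has \emph{codimension at least one}. In dimension $d\ge3$, for every choice of the masses, the positions with more than one minimizer lie in an algebraic hypersurface. In the plane this holds for all masses outside a closed set of codimension at least one. The same method shows that almost every finite set in $\R^d$, $d\geq3$, spans a unique \emph{Steiner tree}, answering a question of Edelsbrunner and Strelkova that had been settled only in the plane. We deduce a version of the residuality theorem with prescribed source and target regions. We also prove a codimension one statement for the irrigation of a positive density from a point.
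\end{abstract}

\section{Introduction}

\subsection*{Motivation and comments}

The \emph{Steiner problem} asks for the shortest connected set containing finitely many given points. Gilbert \cite{Gil} introduced a weighted version, where the price of an edge is a concave function of the flow it carries, and Xia \cite{Xia03} extended it to arbitrary measures by means of currents. This is the \emph{optimal branched transport problem}. Solutions need not be unique: the four vertices of a square already have two Steiner trees. This leads to the following question.
\begin{center}
\emph{How large is the set of data admitting more than one optimal network?}
\end{center}

Fix $d\ge2$, $\alpha\in(0,1)$ and a convex compact set $K\subset\R^d$. The $\alpha$-mass of a rectifiable $1$-current $T=\llbracket E,\xi,\theta\rrbracket$ is $\MM(T):=\int_E|\theta|^\alpha\,d\Haus^1$, and it is $+\infty$ for the other normal currents. Given a signed measure $b=b^+-b^-$ on $K$ with $b(K)=0$, let $\En(b)$ be the infimum of $\MM$ among normal $1$-currents in $K$ with boundary $b$, and let $\OTP(b)$ be the set of minimizers. For $C>0$ we endow
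\[
A_C:=\{b:\ \Mass(b)\le C,\ \En(b)\le C\}
\]
with the flat distance. The main theorem of Caldini's thesis \cite[Section 3.2]{Cal}, obtained with Marchese and Steinbr\"uchel \cite{CMS}, states that $\OTP(b)$ is a singleton for a residual set of $b\in A_C$.

That theorem gives no information on a family of boundaries with a fixed number of atoms, or on a space of densities, and it does not say whether a randomly chosen problem has a unique solution. Its proof creates new sources and sinks along the edges of a minimizer, so it cannot be carried out inside such families.

Our main result concerns a fixed number $n\geq2$ of atoms with fixed masses. Write $[n]:=\{1,\dots,n\}$ and
\[
M_n:=\Big\{m\in(\R\setminus\{0\})^n:\sum_i m_i=0\Big\},\qquad b(m,x):=\sum_{i=1}^n m_i\delta_{x_i}.
\]
A \emph{configuration} is a point $x\in(\R^d)^n$ with pairwise distinct entries. Minimizers for $b(m,x)$ lie in the convex hull of the $x_i$, so here $K$ can be any convex compact set containing these points.

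\begin{theorem}[Uniqueness outside a hypersurface]\label{t:main}
Let $\alpha\in(0,1)$ and $n\ge2$.
\begin{itemize}
\item[(i)] If $d\ge3$, then for every $m\in M_n$ there is a nonzero polynomial $p$ on $(\R^d)^n$ such that $\OTP(b(m,x))$ is a singleton for every configuration $x$ with $p(x)\neq0$.
\item[(ii)] If $d=2$, the same holds for every $m\in M_n$ outside a closed set of Hausdorff dimension at most $n-2$.
\end{itemize}
\end{theorem}

For these masses, uniqueness therefore holds on an open dense set whose complement has Hausdorff dimension at most $nd-1$. In particular it holds almost surely for any absolutely continuous distribution of the positions. The bound $nd-1$ is optimal, see Remark \ref{r:sharp}. The proof of (i) works for arbitrary edge weights, and so it applies to the Steiner problem.

\begin{theorem}[Steiner trees]\label{t:steiner}
Let $d\ge3$. The configurations in $(\R^d)^n$ having more than one Steiner tree are contained in the zero set of a nonzero polynomial with rational coefficients. For $n\ge4$ they form a set of Hausdorff dimension exactly $nd-1$.
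\end{theorem}

Since no atom has to be added, the regions occupied by sources and targets can be prescribed in the residuality theorem.

\begin{theorem}[Prescribed regions]\label{t:baire}
Let $d\geq 2$ and let $K_-,K_+\subset K$ be compact sets, each equal to the closure of its interior. Then $\OTP(b)$ is a singleton for a residual set of $b$ in the complete metric space
\[
A_C(K_-,K_+):=\{b\in A_C:\ \supp b^-\subset K_-,\ \supp b^+\subset K_+\}.
\]
\end{theorem}

The theorem of \cite{Cal,CMS} is the case $K_-=K_+=K$, applied in the affine hull of $K$ (uniqueness is trivial if $K$ is a segment). Our last result treats diffuse targets in strong topologies. A \emph{Lipschitz hypersurface} in a Banach space is the graph of a real Lipschitz function over a closed hyperplane.

\begin{theorem}[Diffuse targets]\label{t:diffuse}
Assume that $K$ has nonempty interior, $o\in K$ and $1-1/d<\alpha<1$. Let $Y$ be a separable Banach space, continuously and densely embedded in $C(K)$, and set $b_\rho:=\rho\,\mathcal L^d\res K-(\int_K\rho)\,\delta_o$. The strictly positive $\rho\in Y$ for which $\OTP(b_\rho)$ is not a singleton are covered by countably many Lipschitz hypersurfaces. In particular they form a meager set, which is null for every nondegenerate Gaussian measure on $Y$.
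\end{theorem}

\subsection*{Previous results}

Almost sure uniqueness for the Plateau problem goes back to Morgan \cite{Mor}; see \cite{CMMS} for Baire generic uniqueness in any dimension and codimension. For networks, Gilbert \cite{Gil} proved uniqueness within a fixed topology. Ivanov and Tuzhilin \cite{IT} showed that the \emph{planar} Steiner tree is unique on an open dense set of configurations. Edelsbrunner and Strelkova \cite{ES} asked whether the remaining configurations have measure zero. Basok, Cherkashin, Rastegaev and Teplitskaya \cite{BCRT} proved that in the plane they have dimension $2n-1$, which is the result closest to ours. The general question is \cite[Question 2.2]{Tep}. To our knowledge it was open for Steiner trees when $d\ge3$, and for branched transport in every dimension $d\geq2$.

The proof in \cite{BCRT} rests on a unique continuation theorem of Oblakov \cite{Obl}: two locally minimal planar trees which agree near the terminals are equal. The analogous statements in higher dimension and for branched transport are posed as open problems in \cite[Question 2.1]{Tep}, \cite[Section 1]{CMS} and \cite[Questions 3 and 4]{Ch}. We neither use nor prove them.

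\subsection*{Strategy of the proof}

We begin as in \cite{BCRT}. By tame geometry, it is enough to exclude that two different topologies have the same cost on an open set of configurations. On such a set the two costs have the same gradient, which is the vector $f=(f_1,\dots,f_n)$ of the forces at the terminals.

The new step is to look at the \emph{range} of the gradient instead of a single value. Each edge imposes one equation on $f$: the total force on one side of the edge has length equal to its weight. The gradient fills an open piece of the set defined by these equations. If $d\ge3$, one can move inside this set by rotating the forces on one side of an edge about their sum. These motions are the bending flows of polygons studied by Kapovich and Millson \cite{KM}. We show that a partial sum of the $f_i$ has constant nonzero length only if it comes from an edge, so that the range of the gradient determines the topology. In the plane there is no bending, and we vary the masses instead.

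Theorem \ref{t:diffuse} follows the differentiability scheme of \cite{Mor}, with Santambrogio's landscape function \cite{San} in the role of the gradient.

\subsection*{Guide to the paper}

Section \ref{s:prel} lists the known results that we use. Section \ref{s:red} translates the problem into a statement about forces, which is proved in Section \ref{s:space} for $d\ge3$ and in Section \ref{s:plane} for $d=2$. Theorems \ref{t:main}, \ref{t:steiner} and \ref{t:baire} are deduced in Section \ref{s:proofs}, and Theorem \ref{t:diffuse} is proved in Section \ref{s:diffuse}.

\section{Preliminaries}\label{s:prel}

A simple curve $\gamma$ of finite length is parametrized by arc length and identified with its image. We write $R_\gamma$ for the associated current and $\gamma(\infty)$ for its final point.

\begin{proposition}[Good decompositions; \cite{Smi}, {\cite[Section 3]{CDM1}}, \cite{BCM}]\label{p:good}
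Let $T\in\OTP(b)$ have finite $\alpha$-mass. There is a finite measure $\pi$ on simple curves of finite length such that $T=\int R_\gamma\,d\pi$ and $\|T\|=\int\Haus^1\res\gamma\,d\pi$, and under which the initial and final points are distributed as $b^-$ and $b^+$. Set
\[
\theta(x):=\pi(\{\gamma:x\in\gamma\}),\qquad \Sigma:=\{\theta>0\}.
\]
Then $\Sigma$ is countably $1$-rectifiable and $T=\llbracket\Sigma,\xi,\theta\rrbracket$. Moreover $\pi$-a.e.\ curve lies in $\Sigma$ and has tangent $\xi$, up to an $\Haus^1$-null set.
\end{proposition}

\begin{proposition}[Atomic boundaries]\label{p:atomic}
If $b$ is finite atomic, then $\OTP(b)\neq\emptyset$, every $T\in\OTP(b)$ is polyhedral, and $\supp T$ contains no loop. If $d=2$, at most three segments of $T$ meet at any point outside $\supp b$.
\end{proposition}

The first statement follows from \cite[Propositions 7.4 and 7.8]{BCM}; see the first part of the proof of \cite[Lemma 3.2]{CMS}, which does not use the integrality of $b$. The second is the theorem of Cherkashin and Petrov \cite{CP}. Likewise, every Steiner tree is a finite tree made of segments \cite{GP}.

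\begin{proposition}[{\cite[Lemma 2.1 and proof of Lemma 2.2]{CMS}}, based on \cite{CDM2}]\label{p:closed}
The space $A_C$ is complete. For each $k\ge1$, the set of $b\in A_C$ having two minimizers at flat distance at least $1/k$ is closed.
\end{proposition}

We also need two facts of tame geometry, see \cite{vdD}.
\begin{itemize}
\item[(T1)] A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial, which has rational coefficients if the set is defined over $\mathbb Q$. Indeed, by Tarski--Seidenberg the set is described by sign conditions on finitely many nonzero polynomials, and any of its points where none of them vanishes is interior.
\item[(T2)] The real field with the exponential is o-minimal \cite{Wil}. Hence, if $Z\subset\R^k\times\R^l$ is definable in it and has empty interior, the set of points of $\R^k$ over which the fiber of $Z$ has nonempty interior has a closure of Hausdorff dimension at most $k-1$.
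\end{itemize}

\section{Preliminary reductions}\label{s:red}

In this section we attach to each weighted topology a cost function, and we describe the range of its gradient. For an $n$-tuple $a$ of numbers or vectors and $S\subset[n]$, we write $a(S):=\sum_{i\in S}a_i$.

\begin{definition}
A \emph{topology} is a finite forest $G$ without isolated vertices, whose vertex set contains $[n]$ and whose other vertices have degree at least three. The elements of $[n]$ are the \emph{terminals} and the other vertices are the \emph{branch vertices}. Topologies are identified up to isomorphisms fixing the terminals.

A \emph{block} of $G$ is the set of terminals in a connected component. For an edge $uv$, the \emph{side} $S_{uv}$ is the set of terminals in the component of $v$ after the edge is removed. A \emph{type} is a pair $\tau=(G,w)$, where $w$ assigns a weight $w_{uv}>0$ to each edge.
\end{definition}

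Every leaf is a terminal, so $S_{uv}$ and $S_{vu}$ are nonempty and partition a block. The next lemma is classical, see \cite{Bun}.

\begin{lemma}\label{l:splits}
Different edges have different pairs of sides, and a topology is determined by its blocks and its sides.
\end{lemma}

\begin{proof}
Root a component at a terminal $r$. For $v\ne r$ let $S(v)$ be the set of terminals among $v$ and its descendants. These sets are the sides of the component which do not contain $r$. If $v'$ is a proper descendant of $v$, then $S(v')\subsetneq S(v)$, because $v$ is a terminal or has at least two children. If neither vertex descends from the other, the two sets are disjoint. So $v\mapsto S(v)$ is injective and identifies ancestry with inclusion. A terminal $i\neq r$ corresponds to the smallest of these sets containing $i$.
\end{proof}

\begin{definition}
Let $\tau=(G,w)$ and $x\in(\R^d)^n$. A \emph{network} of type $\tau$ spanning $x$ assigns a point $y_v\in\R^d$ to each vertex, with $y_i=x_i$ for $i\in[n]$. Its \emph{cost} is $\sum_{uv}w_{uv}|y_v-y_u|$. The network is \emph{stationary} if adjacent vertices have different positions and, at each branch vertex $v$, the vectors
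\[
\phi_{uv}:=w_{uv}\frac{y_v-y_u}{|y_v-y_u|},\qquad u\sim v,
\]
have sum zero and are not all parallel. Its \emph{forces} are $f_i:=\sum_{u\sim i}\phi_{ui}$, for $i\in[n]$. We let $\Omega_\tau$ be the set of $x$ spanned by a stationary network of type $\tau$.
\end{definition}

Add up the vectors $\sum_{u'\sim v'}\phi_{u'v'}$ over all the vertices $v'$ on one side of an edge. The interior edges cancel, and we get
\begin{equation}\label{e:force}
f(S_{uv})=\phi_{uv}.
\end{equation}
Hence the forces belong to the set
\[
V_\tau:=\big\{f\in(\R^d)^n:\ f(I)=0\text{ for every block }I,\ \ |f(S_{uv})|=w_{uv}\text{ for every edge }uv\big\}.
\]

\begin{lemma}\label{l:analytic}
Each $x\in\Omega_\tau$ is spanned by exactly one stationary network of type $\tau$. Let $L_\tau(x)$ be its cost. For fixed $G$, the set $\{(w,x):x\in\Omega_{(G,w)}\}$ is open, and the cost is an analytic and semialgebraic function on it. Moreover $\nabla L_\tau(x)$ is the vector of the forces.
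\end{lemma}

\begin{proof}
As in \cite{Gil}, the cost is a convex function of the positions of the branch vertices, and a stationary network is a critical point. The second variation along a displacement $\eta$ vanishing at the terminals is
\[
\sum_{uv}\frac{w_{uv}}{|y_v-y_u|}\,\big|(\eta_v-\eta_u)^\perp\big|^2,
\]
where $\perp$ denotes the component orthogonal to $\phi_{uv}$. Suppose that it vanishes for some $\eta\neq0$. The vertices where $\eta\ne0$ induce a forest, so one of them, say $v$, has at most one neighbor where $\eta\neq0$. Then all the edges at the branch vertex $v$, except at most one, are parallel to $\eta_v$. Since $\sum_u\phi_{uv}=0$, they are all parallel, which is excluded.

The critical point is thus nondegenerate, and by convexity it is the only one. The implicit function theorem gives openness and analyticity, and the Tarski--Seidenberg theorem gives semialgebraicity. The derivatives of the cost with respect to the branch vertices vanish, so $\nabla_{x_i}L_\tau=f_i$.
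\end{proof}

\begin{lemma}\label{l:open}
The map $\nabla L_\tau:\Omega_\tau\to V_\tau$ is open. More generally, let $\tau=(G,w)$, $x\in\Omega_\tau$ and $\varepsilon>0$. If $f'\in V_{(G,w')}$ and $(w',f')$ is close enough to $(w,\nabla L_\tau(x))$, then $f'=\nabla L_{(G,w')}(x')$ for some $x'\in\Omega_{(G,w')}$ with $|x'-x|<\varepsilon$.
\end{lemma}

\begin{proof}
Let $y$ be the stationary network spanning $x$. We redraw it with the same edge lengths and new directions. Keep one vertex of each component in place, and require
\[
y'_v-y'_u=|y_v-y_u|\,\frac{f'(S_{uv})}{w'_{uv}}\qquad\text{for every edge }uv.
\]
This defines $y'$, because $G$ is a forest and $f'(S_{vu})=-f'(S_{uv})$. By \eqref{e:force}, $y'$ is close to $y$. In particular the edges at a branch vertex are not all parallel. By construction $\phi'_{uv}=f'(S_{uv})$. The sides $S_{vu}$ with $u\sim v$ partition $I\setminus\{v\}$, where $I$ is the block of the component of $v$. Hence $\sum_u\phi'_{uv}=-f'(I\setminus\{v\})$, which is $0$ at a branch vertex and $f'_v$ at a terminal. So $y'$ is stationary, with forces $f'$.
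\end{proof}

\begin{lemma}\label{l:ties}
Let $m\in M_n$, and let $x$ be a configuration such that $\OTP(b(m,x))$ is not a singleton. Then there are types $\tau,\sigma$ with different topologies, both with weights $w_{uv}=|m(S_{uv})|^\alpha$, such that $x$ belongs to
\[
Z_{\tau\sigma}:=\{x\in\Omega_\tau\cap\Omega_\sigma:\ L_\tau(x)=L_\sigma(x)\}.
\]
If $d=2$, all their branch vertices have degree three. The same holds, with all weights equal to one, if $x$ has two Steiner trees.
\end{lemma}

\begin{proof}
Let $T$ be a minimizer, and apply Proposition \ref{p:atomic}. Take as vertices the points $x_i$ and the points where at least three segments meet. At any other point of $\supp T$ exactly two segments with the same flow meet, and they are aligned by minimality. This gives a topology $G$ and positions $y$. The condition $\partial T=b(m,x)$ forces
\begin{equation}\label{e:current}
T=\sum_{uv}m(S_{uv})\,\llbracket y_u,y_v\rrbracket,
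\end{equation}
with nonzero coefficients. For any other position of the branch vertices, \eqref{e:current} defines a competitor whose $\alpha$-mass is at most the cost of the network. Hence $y$ minimizes the cost and is a critical point. Three non-overlapping segments with a common endpoint are not all parallel, so $y$ is stationary, and its cost is $\MM(T)$. By Lemma \ref{l:analytic} and \eqref{e:current}, $G$ determines $T$. Two minimizers therefore have different topologies. The argument for Steiner trees is the same.
\end{proof}

\subsection*{Moves}

Let $f\in V_\tau$, let $v$ be a vertex, let $D$ be a union of sides $S_{vu}$ with $u\sim v$, and let $R\in SO(d)$. If $v$ is a branch vertex, we require $Rf(D)=f(D)$. \emph{Rotating $D$ at $v$} means replacing $f_i$ with $Rf_i$ for $i\in D$ and, if $v$ is a terminal, replacing $f_v$ with $f_v+f(D)-Rf(D)$.

The result is again in $V_\tau$. Indeed the sum over each block is preserved, and the sum over a side facing away from $v$ is either rotated or unchanged. So if $f$ belongs to a relatively open set $W\subset V_\tau$, it remains in $W$ when $R$ is close to the identity. When $Rf(D)=f(D)$ we say that we \emph{bend} $D$. In that case the entries outside $D$ do not change.

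\begin{lemma}\label{l:rot}
Let $a,a',c\in\R^d$, and assume that $d\geq3$ or $c=0$. Let $R$ range over a neighborhood of the identity in the group of rotations fixing $c$.
\begin{itemize}
\item[(a)] If $Ra$ stays on an affine line, then $a\in\R c$.
\item[(b)] If $|Ra+a'|$ is constant, then $a\in\R c$ or $a'\in\R c$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $c^\perp$ has dimension at least two. Choose a plane in it containing the projections $a_0,a_0'$ of $a,a'$ onto $c^\perp$, and let $R_t$ be the rotation of this plane by the angle $t$. Then $R_ta$ describes a circle of radius $|a_0|$, and $|R_ta+a'|^2$ equals a constant plus $2|a_0||a_0'|\cos(t-t_0)$ for some $t_0$.
\end{proof}

\section{Perturbation argument in dimension at least three}\label{s:space}

This section is devoted to the following rigidity statement, in which the weights are arbitrary.

\begin{proposition}\label{p:rigid}
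Let $d\ge3$. If $L_\tau=L_\sigma$ on a nonempty open subset of $\Omega_\tau\cap\Omega_\sigma$, then $\tau=\sigma$.
\end{proposition}

In the next three lemmas $d\geq3$, sides and blocks are those of $\tau$, and $W\subset\nabla L_\tau(\Omega_\tau)$ is nonempty and relatively open in $V_\tau$.

\begin{lemma}\label{l:parallel}
Let $A$ be a side and $B\subset A$. If $f(B)\in\R f(A)$ for every $f\in W$, then $B=\emptyset$ or $B=A$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, the case $|A|=1$ being trivial. Write $A=S_{uv}$, and let $A_1,\dots,A_k$ be the sides $S_{vu'}$ with $u'\neq u$. They are proper subsets of $A$ and they partition $A\setminus\{v\}$.

Bending $A_j$ leaves $f(A)$ fixed and turns $f(B)$ into $Rf(B\cap A_j)+f(B\setminus A_j)$, which must stay on the line $\R f(A)$. By Lemma \ref{l:rot}(a), $f(B\cap A_j)\in\R f(A_j)$ for every $f\in W$. By induction, $B\cap A_j$ is $\emptyset$ or $A_j$. Replacing $B$ with $A\setminus B$ if $v\in B$, we may assume that $B=\bigcup_{j\in J}A_j$ for some $J\subset\{1,\dots,k\}$. Suppose that $B\neq\emptyset$ and $B\neq A$.

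If $v$ is a terminal, pick $j\in J$ and rotate $A_j$ at $v$ by an arbitrary small rotation. Since $v\in A$, the vector $f(A)$ is fixed. Lemma \ref{l:rot}(a) with $c=0$ gives $f(A_j)=0$, which is impossible because weights are positive.

If $v$ is a branch vertex, then $J\ne\{1,\dots,k\}$. For $j\in J$ and $l\notin J$, bend $A_j\cup A_l$ at $v$. Lemma \ref{l:rot}(a) gives $f(A_j)\in\R(f(A_j)+f(A_l))$, so $f(A_j)$ and $f(A_l)$ are parallel. As this holds for all such pairs, the nonzero vectors $f(A_1),\dots,f(A_k)$ are all parallel, and so is their sum $f(A)$. By \eqref{e:force} all the edges at $v$ are parallel, which is impossible in a stationary network.
\end{proof}

Since $f(A)\neq0$ on $V_\tau$, the condition $f(B)\in\R f(A)$ is closed. By Lemma \ref{l:parallel}, it defines a nowhere dense subset of $W$ when $\emptyset\ne B\subsetneq A$. After removing finitely many such sets from $W$, we may and do assume that
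\begin{equation}\label{e:star}
f(B)\notin\R f(A)\qquad\text{for every $f\in W$, every side $A$ and every }\emptyset\ne B\subsetneq A.
\end{equation}

\begin{lemma}\label{l:blocks}
If $B\subset[n]$ and $f(B)=0$ for every $f\in W$, then $B$ is a union of blocks.
\end{lemma}

\begin{proof}
Let $I$ be a block. Applying one rotation to all the $f_i$ with $i\in I$ preserves $V_\tau$, so $f(B\cap I)=0$ on $W$. Then $f(I\setminus B)=0$ as well. Let $i\in I$ be a leaf, so that $A:=I\setminus\{i\}$ is a side. If $B\cap I$ and $I\setminus B$ were both nonempty, one of them would be a nonempty subset of $A$ with zero sum. It would differ from $A$ because $f(A)\ne0$, contradicting \eqref{e:star}.
\end{proof}

\begin{lemma}\label{l:sides}
Let $B$ be a subset of a block $I$. If $|f(B)|$ is a positive constant on $W$, then $B$ is a side.
\end{lemma}

\begin{proof}
Clearly $B\ne\emptyset$ and $B\neq I$. Suppose that $B$ is not a side. Call a side \emph{pure} if it is contained in $B$ or disjoint from $B$.

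Consider an edge with sides $A$ and $A'=I\setminus A$. Bending $A$ turns $f(B)$ into $Rf(B\cap A)+f(B\cap A')$. By Lemma \ref{l:rot}(b), one of $f(B\cap A)$ and $f(B\cap A')$ lies in $\R f(A)=\R f(A')$. By \eqref{e:star}, one of the two sides is pure. They are not both pure, since otherwise $B$ would be $A$ or $A'$.

Orient every edge of the component towards its side which is not pure. A finite oriented tree has a vertex $v$ with no outgoing edge. The sides $A_1,\dots,A_k$ of the form $S_{vu}$ are then all pure. Replacing $B$ with $I\setminus B$ if $v\in B$, we have $B=\bigcup_{j\in J}A_j$, and $|J|\ge2$ because $B$ is not a side. Fix $j\in J$ and put
\[
a:=f(A_j),\qquad a':=f(B\setminus A_j).
\]
We have $a\ne0$. We also have $a'\neq0$, by \eqref{e:star} applied to the side $I\setminus A_j$.

If $v$ is a terminal, rotating $A_j$ at $v$ turns $f(B)$ into $Ra+a'$, where $R$ is any small rotation. This contradicts Lemma \ref{l:rot}(b) with $c=0$.

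So $v$ is a branch vertex. Since $I\setminus B$ is nonempty and is not a side, there are two different indices $l,l'\notin J$. The vectors $f(A_1),\dots,f(A_k)$ are pairwise non-parallel, by \eqref{e:star} applied to the sides $I\setminus A_1,\dots,I\setminus A_k$. Bending $A_j\cup A_l$ turns $f(B)$ into $Ra+a'$, where $R$ fixes $c:=a+f(A_l)$. As $a\notin\R c$, Lemma \ref{l:rot}(b) gives $a'\in\R c$. Since $a'\ne0$, this means that
\[
f(A_l)\in-a+\R a'\qquad\text{for every }f\in W.
\]
Now bend $A_l\cup A_{l'}$. The vectors $a$ and $a'$ do not change, so $Rf(A_l)$ stays on a line. By Lemma \ref{l:rot}(a), $f(A_l)$ is parallel to $f(A_{l'})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rigid}]
Let $U$ be the given open set. By Lemma \ref{l:open}, $W:=\nabla L_\tau(U)=\nabla L_\sigma(U)$ is relatively open both in $V_\tau$ and in $V_\sigma$. Shrink it so that \eqref{e:star} holds for both types. By Lemma \ref{l:blocks}, every block of one type is a union of blocks of the other, so the blocks are the same. If $B$ is a side of one type, then $|f(B)|$ is constant on $W$ and equal to the weight of the corresponding edge. By Lemma \ref{l:sides}, $B$ is a side of the other type, necessarily with the same weight. We conclude by Lemma \ref{l:splits}.
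\end{proof}

\section{Perturbation argument in the plane}\label{s:plane}

Throughout this section $d=2$. A different argument is needed, because Proposition \ref{p:rigid} fails.

\begin{example}
Identify $\R^2$ with $\mathbb C$ and let
\[
x=(-1-\mathrm i,\,-1+8\mathrm i,\,7-\mathrm i,\,7),\qquad f=(-1-\mathrm i,\,-1+2\mathrm i,\,1-\mathrm i,\,1).
\]
Give the edge at the terminal $k$ the weight $|f_k|$. In the first network, join $x_2,x_3$ to $6\mathrm i$ and $x_1,x_4$ to $0$, with a middle edge of weight $1$. In the second, join $x_1,x_2$ to $2+2\mathrm i$ and $x_3,x_4$ to $6$, with a middle edge of weight $\sqrt5$. Both networks are stationary with forces $f$ (the first one has a crossing). Near $f$, both sets of admissible forces consist of the rotations of $f$. By homogeneity and rotation invariance, both costs equal $|\sum_k\bar f_kx'_k|$ for $x'$ near $x$.
\end{example}

We therefore let the masses vary. Let $M_n^*$ be the set of $m\in M_n$ such that $m(S)\ne m(S')$ for any two different proper subsets $S,S'$ of $[n]$, the empty set included. It is the complement of finitely many hyperplanes in $\{m([n])=0\}$. Since $m([n]\setminus S)=-m(S)$, for $m\in M_n^*$ we have
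\begin{equation}\label{e:distinct}
|m(S)|=|m(S')|\quad\Longrightarrow\quad S'=S\ \text{ or }\ S'=[n]\setminus S.
\end{equation}
Call a topology \emph{cubic} if it is connected and all its branch vertices have degree three. For such a $G$, let $G(m)$ be the type with weights $|m(S_{uv})|^\alpha$, and set
\[
\mathcal V_G:=\{(m,f):\ m\in M_n^*,\ f\in V_{G(m)}\}.
\]

We shall use the following fact. If $s,s_1,s_2$ are distinct real numbers, the $\alpha$-th powers of their mutual distances satisfy the strict triangle inequalities. Hence, if $|Q_1-Q_2|=|s_1-s_2|^\alpha$, the system
\begin{equation}\label{e:apex}
|P-Q_1|=|s-s_1|^\alpha,\qquad |P-Q_2|=|s-s_2|^\alpha
\end{equation}
has exactly one solution $P$ in each open half-plane bounded by the line $Q_1Q_2$, and these solutions depend analytically on the data.

\begin{proposition}\label{p:plane}
Let $G,H$ be cubic topologies. If a nonempty set $W$ is relatively open both in $\mathcal V_G$ and in $\mathcal V_H$, then $G=H$.
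\end{proposition}

\begin{proof}
We use induction on $n$. For $n=2$ there is only one topology, so let $n\ge3$ and fix $(m,f)\in W$.

First, every leaf $i$ of $G$ is a leaf of $H$. Indeed, let $D=S_{iu}$ be a side of $H$ and rotate it at $i$. Since $\{i\}$ is a side of $G$, the length of $f_i+f(D)-Rf(D)$ is constant. By Lemma \ref{l:rot}(b), $f_i=-f(D)$. So $|m_i|=|m(D)|$, and \eqref{e:distinct} gives $D=[n]\setminus\{i\}$.

Looking at the end of a longest path in $G$, we see that one of the following two cases occurs.

\medskip
\emph{Case 1: a leaf $i$ of $G$ is adjacent to a terminal $j$.} Rotate $\{i\}$ at $j$. Take any edge on the path from $i$ to $j$ in $H$, and let $B$ be its side containing $i$. Then $|Rf_i+f(B\setminus\{i\})|$ is constant, so $f(B)=f_i$. By \eqref{e:distinct}, $B=\{i\}$. By Lemma \ref{l:splits} the path has only one edge, so $i$ is adjacent to $j$ in $H$ too.

\medskip
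\emph{Case 2: two leaves $i,j$ of $G$ are adjacent to the same branch vertex.} Then $\{i,j\}$ is a side of $G$. The path from $i$ to $j$ in $H$ has $N\ge2$ edges, since $i,j$ are leaves of $H$ and $n\geq3$. None of its inner vertices is a terminal: otherwise, rotating at that terminal the side containing $i$ would change $|f_i+f_j|$. Let
\[
\{i\}=B_1\subsetneq B_2\subsetneq\dots\subsetneq B_N=[n]\setminus\{j\}
\]
be the sides containing $i$ of the edges of the path, and put
\[
Q_k:=-f(B_k\setminus\{i\}),\qquad s_k:=-m(B_k\setminus\{i\}).
\]
The numbers $m_i,s_1,\dots,s_N$ are distinct, because $m\in M_n^*$. Each $B_{k+1}\setminus B_k$ is a side of the cubic topology $H$, and $B_N\setminus B_1$ is a side of $G$. Therefore
\begin{equation}\label{e:cyclic}
|Q_k-Q_{k+1}|=|s_k-s_{k+1}|^\alpha\qquad\text{for all $k$ modulo $N$}.
\end{equation}

We now transfer mass between $i$ and $j$. For $s$ near $m_i$, let $P(s)$ be the point near $f_i$ with
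\[
|P(s)|=|s|^\alpha,\qquad |f_i+f_j-P(s)|=|m_i+m_j-s|^\alpha,
\]
which exists by \eqref{e:apex}. Replace $(m_i,m_j)$ with $(s,m_i+m_j-s)$ and $(f_i,f_j)$ with $(P(s),f_i+f_j-P(s))$. The new pair lies in $\mathcal V_G$, hence in $W\subset\mathcal V_H$. Thus, for $s$ near $m_i$,
\begin{equation}\label{e:all}
|P(s)-Q_k|^2=|s-s_k|^{2\alpha},\qquad k=1,\dots,N.
\end{equation}

Suppose that $N\ge3$. Let $s_l$ be closest to $m_i$ among $s_1,\dots,s_N$, and choose two cyclically consecutive indices different from $l$. By \eqref{e:cyclic}, we can apply \eqref{e:apex} to these two indices. It follows that $P$ extends analytically to an open interval containing both $m_i$ and $s_l$. By analyticity, \eqref{e:all} with $k=l$ holds for all $s$ between $m_i$ and $s_l$. Hence $P(s_l)=Q_l$, and $|P(s)-P(s_l)|=|s-s_l|^\alpha$ for these $s$. Since $\alpha<1$, this contradicts the differentiability of $P$ at $s_l$. So $N=2$, that is, $i$ and $j$ are adjacent to the same branch vertex in $H$ too.

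\medskip
\emph{Conclusion.} We define cubic topologies $G',H'$ with terminals $[n]\setminus\{i\}$. In Case 1 we delete the leaf $i$. In Case 2 we delete both leaves and give the label $j$ to their common neighbor. Let $\Pi$ be the map which drops $(m_i,f_i)$ and replaces $(m_j,f_j)$ with $(m_i+m_j,f_i+f_j)$. It sends $\mathcal V_G$ into $\mathcal V_{G'}$ and $\mathcal V_H$ into $\mathcal V_{H'}$.

Both restrictions of $\Pi$ are open. Indeed, a point near $\Pi(m,f)$ can be lifted to a point near $(m,f)$ by keeping $m_i$, and either keeping $f_i$ (Case 1) or determining it from \eqref{e:apex} (Case 2). So $\Pi(W)$ is relatively open in $\mathcal V_{G'}$ and in $\mathcal V_{H'}$. By induction $G'=H'$, and hence $G=H$.
\end{proof}

\section{Proof of Theorems \ref{t:main}, \ref{t:steiner} and \ref{t:baire}}\label{s:proofs}

A topology has at most $n-2$ branch vertices, so for each $n$ there are finitely many topologies.

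\begin{proof}[Proof of Theorem \ref{t:main}]
(i) By Lemma \ref{l:ties}, the configurations with several minimizers lie in a finite union of sets $Z_{\tau\sigma}$ with $\tau\ne\sigma$. These sets are semialgebraic by Lemma \ref{l:analytic} and have empty interior by Proposition \ref{p:rigid}. We take as $p$ the product of the polynomials given by (T1).

(ii) Let $m\in M_n^*$. No nonempty proper set of terminals has total mass zero, so minimizers are connected, and the topologies in Lemma \ref{l:ties} are cubic. For cubic $G\neq H$ consider
\[
Z:=\{(m,x):\ m\in M_n^*,\ x\in Z_{G(m)H(m)}\}.
\]
Suppose that $Z$ contains a nonempty open subset $U$ of $M_n^*\times(\R^2)^n$. Then the maps $(m,x)\mapsto(m,\nabla L_{G(m)}(x))$ and $(m,x)\mapsto(m,\nabla L_{H(m)}(x))$ agree on $U$. By Lemma \ref{l:open}, the image of $U$ is relatively open in $\mathcal V_G$ and in $\mathcal V_H$, contradicting Proposition \ref{p:plane}.

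So $Z$ has empty interior. By Lemma \ref{l:analytic} it is definable in the real exponential field. By (T2), for $m$ outside a closed set of dimension at most $n-2$, the semialgebraic set $Z_{G(m)H(m)}$ has empty interior. We discard these finitely many closed sets and the hyperplanes in the definition of $M_n^*$, and we conclude as in (i).
\end{proof}

\begin{remark}\label{r:sharp}
Take $m=(1,1,-1,-1)$, with $x_1,x_2$ near two opposite vertices of a unit square and $x_3,x_4$ near the other two. By \eqref{e:current} minimizers have integer multiplicities. A connected one would cost at least the length of a Steiner tree, which is close to $1+\sqrt3>2$. So every minimizer is one of the two matchings. Uniqueness fails exactly on the smooth hypersurface $|x_1-x_3|+|x_2-x_4|=|x_1-x_4|+|x_2-x_3|$. Hence the dimension bound is optimal for all $d$ and $\alpha$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:steiner}]
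The first statement is proved as Theorem \ref{t:main}(i). All weights equal one, so the sets $Z_{\tau\sigma}$ are defined over $\mathbb Q$.

For the lower bound on the dimension, let $q_1,\dots,q_4$ be the vertices of a square and let $\Gamma_1,\Gamma_2$ be their two Steiner trees. Fix $\varepsilon>0$ smaller than half their Hausdorff distance. The length of a Steiner tree is continuous in $x\in(\R^d)^n$, repeated points being allowed. So, by the theorems of Blaschke and Go\l\k{a}b, Steiner trees of a convergent sequence of data subconverge to a Steiner tree of the limit.

Let $U$ be a small open ball centered at $(q_1,\dots,q_4,q_1,\dots,q_1)$. Let $U_k$ be the set of $x\in U$ having a Steiner tree at Hausdorff distance at most $\varepsilon$ from $\Gamma_k$. Then $U_1$ and $U_2$ are relatively closed and cover $U$. Neither is all of $U$: a nearly square rectangle with unequal sides has a unique Steiner tree, which is close to $\Gamma_1$ or to $\Gamma_2$ according to which side is longer. So $U_1\cap U_2$ separates two nonempty open subsets of $U$, and therefore has positive $\Haus^{nd-1}$ measure. Its points have at least two Steiner trees, and those with repeated entries are $\Haus^{nd-1}$-negligible.
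\end{proof}

\begin{proof}[Proof of Theorem \ref{t:baire}]
Write $X:=A_C(K_-,K_+)$. Suppose that $b_j\in X$ converge to $b\in A_C$. Along a subsequence $b_j^\pm\rightharpoonup\mu_\pm$, with $\supp\mu_\pm\subset K_\pm$ and $b^\pm\le\mu_\pm$. So $X$ is closed in $A_C$. By Proposition \ref{p:closed}, $X$ is complete and the boundaries with a unique minimizer form a $G_\delta$ subset. As in \cite{Cal,CMS}, it remains to prove that they are dense.

Let $b\in X$. Since $\OTP(0)=\{0\}$, we may assume $b\neq0$. Multiplying $b$ by a number slightly smaller than one, we may also assume that $\Mass(b)<C$ and $\En(b)<C$. Take $T\in\OTP(b)$ and $\pi,\theta,\Sigma$ as in Proposition \ref{p:good}. The total mass of $\pi$ is $\lambda:=\Mass(b)/2$. Let $\gamma_1,\gamma_2,\dots$ be independent random curves with law $\pi/\lambda$, and set
\[
T_N:=\frac\lambda N\sum_{k=1}^NR_{\gamma_k},\qquad \theta_N(x):=\frac\lambda N\,\#\{k\le N:x\in\gamma_k\}.
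\]
The expectation of $\theta_N(x)$ is $\theta(x)$. By Jensen's inequality,
\[
\mathbb E\,\MM(T_N)\le\int_\Sigma\mathbb E\,\theta_N^\alpha\,d\Haus^1\le\int_\Sigma\theta^\alpha\,d\Haus^1=\En(b)<C.
\]
By Fatou's lemma, $\liminf_N\MM(T_N)<C$ with positive probability. Almost surely $\Mass(\partial T_N)\le\Mass(b)$, the measures $(\partial T_N)^\pm$ are supported in $K_\pm$, and $\partial T_N\to b$ weakly, hence in the flat distance.

Thus $b$ is a limit of atomic boundaries $b(m,x)\in X$ with mass and energy strictly smaller than $C$. These strict inequalities persist under small changes of $(m,x)$, because
\[
\En(b(m',x'))\le\En(b(m,x))+\sum_i|m_i|^\alpha|x_i-x_i'|+\operatorname{diam}(K)\sum_i|m_i-m_i'|^\alpha.
\]
If $d=2$ we first move $m$ slightly, out of the exceptional set of Theorem \ref{t:main}(ii). We then move each $x_i$ slightly into the interior of $K_+$ or $K_-$, according to the sign of $m_i$, so that $p(x)\ne0$. The resulting boundary is in $X$ and has a unique minimizer.
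\end{proof}

\section{Almost sure uniqueness for diffuse targets}\label{s:diffuse}

In this section we prove Theorem \ref{t:diffuse}, whose assumptions are in force. Let $Y_+$ be the open convex set of strictly positive elements of $Y$. Since $\alpha>1-1/d$, the energy $\mathcal E(\rho):=\En(b_\rho)$ is finite and attained for $\rho\in Y_+$, see \cite{Xia03}.

Fix $\rho\in Y_+$ and $T\in\OTP(b_\rho)$, and take $\pi,\theta,\Sigma,\xi$ as in Proposition \ref{p:good}. By \cite{Peg}, $\pi$ is an optimal traffic plan. The density $\rho$ is bounded below by a positive constant on the convex body $K$. So Santambrogio's theorem \cite{San} (see also \cite{BS}) provides a H\"older continuous \emph{landscape function} $z:K\to[0,\infty)$ such that, for $\pi$-a.e.\ $\gamma$,
\begin{equation}\label{e:land}
z(\gamma(t))=\int_0^t\theta(\gamma(s))^{\alpha-1}\,ds\qquad\text{for all }t\in[0,\Haus^1(\gamma)].
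\end{equation}
Here $0^{\alpha-1}=+\infty$. Call a simple curve from $o$ \emph{typical} if it satisfies \eqref{e:land} and has tangent $\xi$ almost everywhere. The final points of typical curves are dense in $K$.

We also use the first variation inequality of \cite{San}. Put $\Lambda(\gamma):=\int_\gamma\theta^{\alpha-1}d\Haus^1$, and let $\pi'$ be a finite measure on simple curves with $\int\Lambda\,d\pi'<\infty$. The current $T':=\int R_\gamma\,d\pi'$ is carried by $\Sigma$, with multiplicity at most $\theta'(x):=\pi'(\{\gamma:x\in\gamma\})$. Integrating the inequality $(\theta')^\alpha\le\theta^\alpha+\alpha\theta^{\alpha-1}(\theta'-\theta)$ over $\Sigma$ and using Fubini's theorem, we get
\begin{equation}\label{e:first}
\MM(T')\le\MM(T)+\alpha\int\Lambda\,d(\pi'-\pi).
\end{equation}

The relation between the network and the slope of $z$ is studied in \cite{San,Xia14}. We need it in the following form.

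\begin{lemma}\label{l:slope}
A point $x\in K$ belongs to $\Sigma$ if and only if $\displaystyle\sup_{y\in K\setminus\{x\}}\frac{z(x)-z(y)}{|x-y|}<\infty$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma$, and let $y$ be the final point of a typical curve $\eta$. Obtain $\pi'$ from $\pi$ by replacing each curve through $x$ with its part after $x$, and then adding $\theta(x)\delta_\eta$. By \eqref{e:land}, $\int\Lambda\,d(\pi'-\pi)=\theta(x)(z(y)-z(x))$. The current $T'+\theta(x)\llbracket y,x\rrbracket$ has boundary $b_\rho$. The minimality of $T$ and \eqref{e:first} give
\[
0\le\alpha\theta(x)\,(z(y)-z(x))+\theta(x)^\alpha|x-y|.
\]
By continuity this holds for all $y\in K$, so the supremum is at most $\theta(x)^{\alpha-1}/\alpha$.

Now let $\theta(x)=0$, so that $x\ne o$. The function $\theta$ is upper semicontinuous by Fatou's lemma, since the curves are compact. Given $\varepsilon>0$, choose $0<r<|x-o|$ with $\theta\le\varepsilon$ on $\overline B_r(x)$. A typical curve ending at $y\in B_r(x)$ meets $\partial B_r(x)$. Applying \eqref{e:land} after the last intersection, we find
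\[
z(y)-\min_{K\cap\partial B_r(x)}z\ge\varepsilon^{\alpha-1}(r-|x-y|).
\]
Letting $y\to x$, we see that the supremum is at least $\varepsilon^{\alpha-1}$. As $\varepsilon$ is arbitrary, it is infinite.
\end{proof}

\begin{lemma}\label{l:determines}
If $T_1,T_2\in\OTP(b_\rho)$ have the same landscape function $z$, then $T_1=T_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:slope}, $T_k=\llbracket\Sigma,\xi_k,\theta_k\rrbracket$ with the same set $\Sigma$, on which both $\theta_k$ are positive. By Proposition \ref{p:good}, every Borel subset of $\Sigma$ of positive length meets some typical curve of $T_k$ in positive length. By exhaustion, countably many typical curves of $T_k$ cover $\Haus^1$-almost all of $\Sigma$. So it is enough to compare the two currents on $\gamma_1\cap\gamma_2$, where $\gamma_k$ is typical for $T_k$.

Almost every $x\in\gamma_1\cap\gamma_2$ is a limit of points $x_j\in\gamma_1\cap\gamma_2$ different from $x$. Moreover, for almost every such $x$, the maps $\gamma_k$ and $z\circ\gamma_k$ have derivatives $\xi_k(x)$ and $\theta_k(x)^{\alpha-1}$ at $\gamma_k^{-1}(x)$. Therefore
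\[
\lim_{j\to\infty}\frac{x_j-x}{z(x_j)-z(x)}=\theta_k(x)^{1-\alpha}\,\xi_k(x)\qquad\text{for }k=1,2.
\]
The left-hand side does not depend on $k$, so $\theta_1(x)=\theta_2(x)$ and $\xi_1(x)=\xi_2(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:diffuse}]
Given $\rho'\in Y_+$, let $\pi'$ have density $(\rho'/\rho)(\gamma(\infty))$ with respect to $\pi$. Then $\partial T'=b_{\rho'}$, and \eqref{e:land} and \eqref{e:first} yield
\begin{equation}\label{e:super}
\mathcal E(\rho')\le\mathcal E(\rho)+\alpha\int_Kz\,(\rho'-\rho)\,d\mathcal L^d.
\end{equation}
So $\mathcal E$ has a supergradient at every point of $Y_+$, and it is concave. Being nonnegative, it is also continuous.

By Zaj\'{\i}\v{c}ek's theorem \cite{Zaj}, a continuous concave function on an open convex subset of a separable Banach space is G\^ateaux differentiable outside countably many Lipschitz hypersurfaces. Such a union is meager and Gaussian null, see \cite[Chapters 4 and 6]{BL}. At a point $\rho$ of differentiability the supergradient is unique. By \eqref{e:super}, the landscape functions of any two minimizers define the same functional on $Y$. They are continuous and $Y$ is dense in $C(K)$, so they coincide. We conclude by Lemma \ref{l:determines}.
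\end{proof}

\subsection*{Future research directions}

In the plane our argument leaves out some masses, including all those with two equal entries. We do not know whether this restriction is necessary.

\begin{openproblem}
Does Theorem \ref{t:main}(i) hold for $d=2$ and every $m\in M_n$?
\end{openproblem}

\begin{thebibliography}{99}\small

\bibitem{BCRT} M.~Basok, D.~Cherkashin, N.~Rastegaev, Y.~Teplitskaya, \emph{On uniqueness in Steiner problem}, Int. Math. Res. Not. (2024), rnae025; arXiv:1809.01463.

\bibitem{BL} Y.~Benyamini, J.~Lindenstrauss, \emph{Geometric nonlinear functional analysis, Vol.~1}, Amer. Math. Soc., 2000.

\bibitem{BCM} M.~Bernot, V.~Caselles, J.-M.~Morel, \emph{Optimal transportation networks}, Lecture Notes in Math. 1955, Springer, 2009.

\bibitem{BS} A.~Brancolini, S.~Solimini, \emph{On the H\"older regularity of the landscape function}, Interfaces Free Bound. 13 (2011), 191--222.

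\bibitem{Bun} P.~Buneman, \emph{The recovery of trees from measures of dissimilarity}, in: Mathematics in the Archaeological and Historical Sciences, Edinburgh Univ. Press, 1971, 387--395.

\bibitem{Cal} G.~Caldini, \emph{Well-posedness properties of geometric variational problems: existence, regularity and uniqueness results}, Master's thesis, 2022; arXiv:2212.11951.

\bibitem{CMMS} G.~Caldini, A.~Marchese, A.~Merlo, S.~Steinbr\"uchel, \emph{Generic uniqueness for the Plateau problem}, J. Math. Pures Appl. 181 (2024); arXiv:2302.01320.

\bibitem{CMS} G.~Caldini, A.~Marchese, S.~Steinbr\"uchel, \emph{Generic uniqueness of optimal transportation networks}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2205.05023.

\bibitem{Ch} D.~Cherkashin, \emph{A short proof of Oblakov's theorem}, arXiv:2608.22585.

\bibitem{CP} D.~Cherkashin, F.~Petrov, \emph{Branching points in the planar Gilbert--Steiner problem have degree 3}, arXiv:2309.04202.

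\bibitem{CDM1} M.~Colombo, A.~De Rosa, A.~Marchese, \emph{Improved stability of optimal traffic paths}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1701.07300.

\bibitem{CDM2} M.~Colombo, A.~De Rosa, A.~Marchese, \emph{On the well-posedness of branched transportation}, Comm. Pure Appl. Math. 74 (2021), 833--864.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem{ES} H.~Edelsbrunner, N.~Strelkova, \emph{On the configuration space of Steiner minimal trees}, Russian Math. Surveys 67 (2012), 1167--1168; extended version, arXiv:1906.06577.

\bibitem{Gil} E.~N.~Gilbert, \emph{Minimum cost communication networks}, Bell System Tech. J. 46 (1967), 2209--2227.

\bibitem{GP} E.~N.~Gilbert, H.~O.~Pollak, \emph{Steiner minimal trees}, SIAM J. Appl. Math. 16 (1968), 1--29.

\bibitem{IT} A.~O.~Ivanov, A.~A.~Tuzhilin, \emph{Uniqueness of Steiner minimal trees on boundaries in general position}, Sb. Math. 197 (2006), 1309--1340.

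\bibitem{KM} M.~Kapovich, J.~J.~Millson, \emph{The symplectic geometry of polygons in Euclidean space}, J. Differential Geom. 44 (1996), 479--513.

\bibitem{Mor} F.~Morgan, \emph{Almost every curve in $\R^3$ bounds a unique area minimizing surface}, Invent. Math. 45 (1978), 253--297.

\bibitem{Obl} K.~I.~Oblakov, \emph{Non-existence of distinct codirected locally minimal trees on a plane}, Moscow Univ. Math. Bull. 64 (2009), 62--66.

\bibitem{Peg} P.~Pegon, \emph{On the Lagrangian branched transport model and the equivalence with its Eulerian formulation}, in: Topological Optimization and Optimal Transport, De Gruyter, 2017.

\bibitem{San} F.~Santambrogio, \emph{Optimal channel networks, landscape function and branched transport}, Interfaces Free Bound. 9 (2007), 149--169.

\bibitem{Smi} S.~K.~Smirnov, \emph{Decomposition of solenoidal vector charges into elementary solenoids and the structure of normal one-dimensional currents}, St. Petersburg Math. J. 5 (1994), 841--867.

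\bibitem{Tep} Y.~Teplitskaya, \emph{Open problems on Steiner trees and maximal distance minimizers}, arXiv:2511.18217.

\bibitem{Wil} A.~J.~Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\bibitem{Xia03} Q.~Xia, \emph{Optimal paths related to transport problems}, Commun. Contemp. Math. 5 (2003), 251--279.

\bibitem{Xia14} Q.~Xia, \emph{On landscape functions associated with transport paths}, Discrete Contin. Dyn. Syst. 34 (2014), 1683--1700.

\bibitem{Zaj} L.~Zaj\'{\i}\v{c}ek, \emph{On the differentiation of convex functions in finite and infinite dimensional spaces}, Czechoslovak Math. J. 29 (1979), 340--348.

\end{thebibliography}

\end{document}
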